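\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title[Largest gaps for derivatives of CUE characteristic polynomials]{Asymptotics of the largest gap between zeros of derivatives of CUE characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

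\begin{abstract}
The largest gap between the zeros of the $k^{\textnormal{th}}$ derivative of the real characteristic polynomial of an $N\times N$ CUE matrix is determined on the scale $\sqrt{\ln N}/N$, for all $k\geq1$. These zeros model those of the derivatives of Hardy's $\mathsf Z$-function. For $k=0$, Ben Arous and Bourgade showed that the largest gap is asymptotic to $\sqrt{32\ln N}/N$. We prove that one differentiation replaces $32$ by $5+3\sqrt3$, and that this constant persists for all $k=o(\sqrt{\ln N})$. When $k\sim\alpha\sqrt{\ln N}$ we obtain an explicit crossover function, which vanishes exactly for $\alpha\geq4/\sqrt{27}$. We also find the leading large gap asymptotics for the critical points. The proofs reduce these questions to an extremal problem for the logarithmic derivative in a Bergman space, which is solved by a divided difference of $(1-z^2)^{3/2}$.
\end{abstract}

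\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Differentiation makes the zeros of a real-rooted function more evenly spaced. Farmer and Rhoades \cite{FR} studied this effect for entire functions, with the Riemann $\xi$-function in mind. Convergence to equal spacing was later established for Gaussian trigonometric polynomials \cite{FY} and for functions with Poisson zeros \cite{PS}, and the motion of the density of zeros is described by a nonlocal transport equation \cite{St,HK,KT,Ka}. These results concern typical gaps. In this paper we ask how quickly differentiation closes the \emph{largest} gap, and we answer the question for the Circular Unitary Ensemble (CUE), whose characteristic polynomial is the standard model for the zeta function on the critical line \cite{KS}.\bigskip

Let $\theta_1,\ldots,\theta_N\in[0,2\pi)$ be the eigenangles of a Haar distributed $N\times N$ unitary matrix. Up to a sign, the real form of its characteristic polynomial is
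\begin{equation*}
V(\theta):=\prod_{j=1}^N2\sin\Big(\frac{\theta-\theta_j}{2}\Big).
\end{equation*}
The $\theta_j$ are almost surely distinct. By Rolle's theorem every derivative $V^{(k)}$ is then a constant multiple of a product of the same form, with $N$ simple real zeros in each period. Our object of study is
\begin{equation*}
M_N(k):=\textnormal{the largest distance between consecutive zeros of }V^{(k)}\textnormal{ on }\R.
\end{equation*}

\subsection{A brief history of $M_N(k)$}
The case $k=0$ is well understood. An arc of $L$ mean spacings is free of eigenangles with probability
\begin{equation}\label{Dyson}
\exp\Big[-\Big(\frac{\pi^2}{8}+o(1)\Big)L^2\Big],\qquad L\to\infty,\ \ L/N\to0,
\end{equation}
see \cite{DIKZ} for a much finer statement and its history. Following heuristics of Vinson \cite{Vi}, Ben Arous and Bourgade \cite{BB} proved that $NM_N(0)/\sqrt{\ln N}\to\sqrt{32}$ in probability, and Feng and Wei \cite{FW} found the Gumbel fluctuations. All of this rests on the determinantal structure of the eigenangles.

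No such structure is known for $k\geq1$. Sodin \cite{So} constructed the limiting process of critical points and showed that its points repel more strongly than eigenvalues do. For the zeros of $\xi'$, and under the Riemann hypothesis, Farmer, Gonek and Lee \cite{FGL} computed the pair correlation in a restricted range, and Bui \cite{Bui} found infinitely many gaps exceeding $1.5$ mean spacings. As for the largest gap, there is the deterministic inequality
\begin{equation}\label{mono}
M_N(k+1)\leq M_N(k),
\end{equation}
see \cite{FR} and Section \ref{secthm}. We are not aware of an asymptotic formula, proved or conjectured, for $M_N(k)$ or for the analogue of \eqref{Dyson} for any $k\geq1$. Both are obtained below.

\subsection{$M_N(k)$ for a general number of derivatives}
For $0<p<1$ and $s>0$ put
\begin{equation*}
Q(p,s):=4(1-p)(1+2p)^2+3s(1+4p-8p^2),
\end{equation*}
and for $\alpha\geq0$ define
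\begin{equation}\label{defF}
F(\alpha):=\sup_{Q(p,s)>0}\ 8\sqrt{p^3s}\left[\frac{1}{\sqrt{3+2s}}-\frac{6\alpha\sqrt{1+(1-p)s}}{Q(p,s)}\right].
\end{equation}

\begin{theo}\label{main}
Let $k=k_N\geq1$ be integers with $k/\sqrt{\ln N}\to\alpha\in[0,\infty)$. Then
\begin{equation*}
\frac{N}{\sqrt{\ln N}}\,M_N(k)\longrightarrow F(\alpha)\qquad\textnormal{in probability as }N\to\infty.
\end{equation*}
The function $F$ is continuous and convex. It decreases strictly on $[0,\alpha_c]$ and vanishes on $[\alpha_c,\infty)$, and
\begin{equation}\label{values}
F(0)=\sqrt{5+3\sqrt3},\qquad\alpha_c=\frac{4}{\sqrt{27}}.
\end{equation}
\end{theo}

\begin{cor}\label{cor}
The following statements hold in probability. If $1\leq k=o(\sqrt{\ln N})$, in particular if $k\geq1$ is fixed, then
\begin{equation*}
M_N(k)\sim\frac1N\sqrt{(5+3\sqrt3)\ln N}.
\end{equation*}
If $k\geq\sqrt{\frac{16}{27}\ln N}$, then $M_N(k)=o(\sqrt{\ln N}/N)$, and $\frac{16}{27}$ cannot be replaced by a smaller constant.
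\end{cor}

Our second theorem is the counterpart of \eqref{Dyson}.

\begin{theo}\label{gap}
Let $L=L_N\to\infty$ with $L/N\to0$, and let $1\leq k=o(L)$. Then
\begin{equation*}
\PP\Big[V^{(k)}\textnormal{ has no zero in }\big(0,2\pi L/N\big)\Big]=\exp\Big[-\big((6\sqrt3-10)\pi^2+o(1)\big)L^2\Big].
\end{equation*}
\end{theo}

\subsubsection{Comparison with previous results}
By \cite{BB} and Corollary \ref{cor}, the first differentiation shrinks the largest gap by the factor $\sqrt{(5+3\sqrt3)/32}=0.564\ldots$, while the next $o(\sqrt{\ln N})$ differentiations have no effect at leading order. One might expect the factor $\frac12$, which results from a critical point in the middle of the largest gap of $V$. The true factor is larger because the extremal gaps of $V'$ come from somewhat shorter gaps of $V$ in a lopsided environment, which moves the critical point off centre.

Theorem \ref{main} does not address fluctuations, nor the true order of $M_N(k)$ when $\alpha\geq\alpha_c$. The usual dictionary between the CUE and the zeta zeros, used for $k=0$ in \cite{BB}, suggests the following statement. We offer it as a heuristic only.

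\begin{conj}
Let $k=k(T)\geq1$ with $k/\sqrt{\ln T}\to\alpha$. Then the largest gap between consecutive zeros in $[T,2T]$ of the $k^{\textnormal{th}}$ derivative of Hardy's function $\mathsf Z(t)$ is $(F(\alpha)+o(1))/\sqrt{\ln T}$.
\end{conj}

\subsection{An approach through the logarithmic derivative}
We work at a scale of $\ell=\ell_N$ mean spacings and assume throughout that
\begin{equation}\label{regime}
\ell\to\infty,\qquad\varepsilon:=\frac{\pi\ell}{N}\to0,\qquad k\geq1,\qquad\frac k\ell\to\alpha\in[0,\infty),\qquad t:=\frac\alpha\pi.
\end{equation}
Theorem \ref{main} corresponds to $\ell=\sqrt{\ln N}$. In the variable $z=\theta/(2\varepsilon)$, set
\begin{equation*}
W_j(z):=\frac{\d^j}{\d z^j}V(2\varepsilon z),\qquad G_{N,j}(z):=\frac{1}{\pi\ell}\frac{W_{j+1}(z)}{W_j(z)},\qquad G_N(z):=G_{N,0}(z)=\frac1N\sum_{j=1}^N\cot\Big(\varepsilon z-\frac{\theta_j}2\Big).
\end{equation*}
Each $G_{N,j}$ lies in the class $\NN$ of analytic functions on $\HH=\{\Im z>0\}$ with $\Im G\leq0$. We say that $G\in\NN$ is \emph{real on} an open interval $J$ if it continues analytically across $J$ with real values there. Typically $G_N$ is close to $-\im$, and the cost of a deviation is $\ell^2$ times the energy
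\begin{equation*}
I(G):=\pi\iint_{\HH}|G(x+\im y)+\im|^2\,\d x\,\d y.
\end{equation*}
Inside a gap of $V$, a point at which $G_N=g\neq0$ moves by about $-t/g$ in the course of $k$ differentiations. We therefore need the longest interval on which a function of given energy can be real with given end values.

\subsubsection{An extremal problem}
For $0<p<1$ and $s>0$ define
\begin{equation}\label{hg}
h:=\frac4\pi\sqrt{\frac{p^3s}{3+2s}},\qquad g_{1,2}:=\frac{\sqrt{1-p}\,(2+4p+3s)\pm3\sqrt{s(1+(1-p)s)}}{4p^{3/2}},
\end{equation}
with the upper sign for $g_1$. Then $g_1g_2=Q/(16p^3)$. Hence $Q>0$ if and only if $g_2>0$, and \eqref{defF} reads
\begin{equation}\label{Psi}
\Psi(\alpha):=\frac{F(\alpha)}{2\pi}=\sup_{Q(p,s)>0}\left[h-t\Big(\frac1{g_2}-\frac1{g_1}\Big)\right].
\end{equation}

\begin{prop}\label{extremal}
\begin{enumerate}
\item Every pair $g_1>g_2>0$ is of the form \eqref{hg} for some $(p,s)$.
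\item Let $G\in\NN$ be real on an open interval containing $[a_1,a_2]$, with $G(a_j)=g_j(p,s)$ for $j=1,2$. Then $a_2-a_1\leq h(p,s)\sqrt{I(G)}$.
\item If $p\geq\frac14$, equality holds for a function $G_*\in\NN$ and points $-1<a_1<a_2<1$. This function has the form
\begin{equation}\label{Cauchy}
G_*(z)=-\im+\frac1\pi\int_\R\frac{\rho_*(y)-1}{z-y}\,\d y,
\end{equation}
where $\rho_*\geq0$ is continuous, vanishes on $[-1,1]$, and satisfies $\rho_*-1=\mathcal O(y^{-2})$ and $\int(\rho_*-1)\,\d y=0$.
\end{enumerate}
\end{prop}

\subsubsection{Large $N$-estimates for the gap probability}
Let $P_N(\lambda)$ be the probability that $W_k$ has no zero in $(0,\lambda)$.

\begin{prop}\label{upper}
Assume \eqref{regime} and let $\lambda>\Psi(\alpha)$. There is $\delta>0$ such that $P_N(\lambda)\leq\e^{-(1+\delta)\ell^2}$ for all large $N$.
\end{prop}

\begin{prop}\label{lower}
Assume \eqref{regime} and let $0<\lambda<\Psi(\alpha)$. Then $P_N(\lambda)\geq\e^{-\ell^2}$ for all large $N$. If $\ell=\sqrt{\ln N}$, then with probability tending to one, some real interval of length $\lambda$ contains no zero of $W_k$.
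\end{prop}

Section \ref{secpre} collects the analytic tools and Section \ref{secdiff} follows a gap through repeated differentiation. Proposition \ref{extremal} is proved in Section \ref{secext}, Propositions \ref{upper} and \ref{lower} in Section \ref{secprob}, and the theorems in Section \ref{secthm}.

\vspace{.4cm}
\textbf{Notation}. We write $\mathcal A$ for the Hilbert space of analytic functions on $\HH$ with inner product $\langle f,g\rangle=\pi\iint_\HH f\bar g\,\d x\,\d y$, so that $I(G)=\|G+\im\|^2$. Its reproducing kernel is
\begin{equation*}
K(z,w)=-\frac{1}{\pi^2(z-\bar w)^2}.
\end{equation*}
Convergence of analytic functions is always locally uniform. Implied constants never depend on $N$.

\section{Preliminary results}\label{secpre}

For $G\in\NN$ the measures $-\Im G(y+\im\eta)\,\d y$ converge vaguely, as $\eta\downarrow0$, to a measure $\mu_G\geq0$ with $\int(1+y^2)^{-1}\d\mu_G<\infty$. For $G=G_N$ it has an atom of mass $1/\ell$ at each zero of $W_0$. We use three standard consequences of the Nevanlinna representation, cf.\ \cite{Do}.
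\begin{enumerate}
\item[(N1)] A sequence in $\NN$ that is bounded at one point has a convergent subsequence. If $G_n\to G$ in $\NN$, then $\mu_{G_n}\to\mu_G$ vaguely.
\item[(N2)] If $G_n\to G$ in $\NN$ and all $G_n$ are real on $J$, then so is $G$, and the convergence extends to compact subsets of $J$. A non-constant $G$ that is real on $J$ decreases strictly there, and $\mu_G(J)=0$.
\item[(N3)] $|G'(z)|\leq|\Im G(z)|/\Im z$ for $z\in\HH$.
\end{enumerate}

If $I(G)<\infty$, then $|G(z)+\im|^2\leq I(G)K(z,z)$, so $G(z)\to-\im$ as $\Im z\to\infty$. Next, let $\nu$ be a real function with $\int\nu=0$ and $\|\nu\|_*:=\|\nu\|_{L^2}+\int(1+|y|)^{1/2}|\nu(y)|\,\d y<\infty$. For $G(z)=-\im+\frac1\pi\int\frac{\nu(y)}{z-y}\d y$, Plancherel's theorem gives
\begin{equation}\label{logenergy}
I(G)=\int_0^\infty|\hat\nu(\omega)|^2\frac{\d\omega}{\omega}=-\iint\ln|x-y|\,\nu(x)\nu(y)\,\d x\,\d y=\mathcal O\big(\|\nu\|_*^2\big).
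\end{equation}
Here $\hat\nu(\omega)=\int\e^{-\im\omega y}\nu(y)\d y$, and the last bound uses $|\hat\nu(\omega)|\leq2|\omega|^{1/2}\|\nu\|_*$.

\begin{lem}\label{pairing}
Let $f\in\mathcal A$ be such that $-\Im f(y+\im\eta)\,\d y$ converges vaguely, as $\eta\downarrow0$, to a signed measure $m$ with $\int(1+y^2)^{-1}\d|m|<\infty$. Let $\Phi$ be bounded and analytic on $\HH$ and continuous up to $\R$. Suppose that $U:=-\pi\Re\Phi|_\R$ is $C^1$, with $U,U'=\mathcal O(y^{-2})$. Then $\Phi'\in\mathcal A$ and $\Re\langle f,\Phi'\rangle=\int U\,\d m$.
\end{lem}
\begin{proof}
By Poisson's formula, $\Phi'(z)=\mathcal KU(z):=-\im\int U(y)K(z,y)\,\d y$. By Plancherel's theorem $\mathcal K$ is bounded from the Sobolev space $H^1(\R)$ to $\mathcal A$. If $U$ has compact support, the reproducing property yields
\begin{equation*}
\big\langle f,\mathcal KU(\cdot+\im\eta)\big\rangle=\im\int U(y)f(y+\im\eta)\,\d y.
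\end{equation*}
Taking real parts and letting $\eta\downarrow0$ gives $\Re\langle f,\mathcal KU\rangle=\int U\d m$. In general, smooth truncations of $U$ converge to $U$ both in $H^1(\R)$ and in $L^1(|m|)$.
\end{proof}

Apart from the Weyl density, we need one fact about the CUE. For a smooth real function $u$ on the circle with mean zero and Fourier coefficients $\hat u_n$,
\begin{equation}\label{Szego}
\EE\exp\bigg[\sum_{j=1}^Nu(\theta_j)\bigg]\leq\exp\bigg[\sum_{n\geq1}n|\hat u_n|^2\bigg]\qquad\textnormal{for all }N.
\end{equation}
Indeed, the left-hand side is a Toeplitz determinant which increases with $N$, and the strong Szeg\H{o} theorem identifies its limit, see \cite[Chapter 6]{Si} and \cite{Jo}.

\begin{lem}\label{tail}
For finitely many distinct $z_r\in\HH$ and non-zero $c_r\in\mathbb C$, put
\begin{equation*}
\Lambda(G):=\Re\sum_rc_r\big(G(z_r)+\im\big),\qquad\|\Lambda\|^2:=\sum_{r,r'}c_r\bar c_{r'}K(z_r,z_{r'})>0.
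\end{equation*}
Then $\PP[\Lambda(G_N)\geq x\|\Lambda\|]\leq\e^{-(x^2+o(1))\ell^2}$ for every fixed $x>0$.
\end{lem}
\begin{proof}
Since $\cot w=-\im-2\im\sum_{n\geq1}\e^{2\im nw}$ on $\HH$, we have $\Lambda(G_N)=\sum_ju(\theta_j)$ with $u(\theta)=\Re\sum_{n\geq1}b_n\e^{-\im n\theta}$ and $b_n=-\frac{2\im}N\sum_rc_r\e^{2\im n\varepsilon z_r}$. Moreover,
\begin{equation*}
\sigma^2:=\sum_{n\geq1}n|b_n|^2=-\sum_{r,r'}\frac{c_r\bar c_{r'}}{N^2\sin^2(\varepsilon(z_r-\bar z_{r'}))}\sim\frac{\|\Lambda\|^2}{\ell^2}.
\end{equation*}
By \eqref{Szego}, $\EE\,\e^{v\Lambda(G_N)}\leq\e^{v^2\sigma^2/4}$ for $v\in\R$. Now use Markov's inequality with $v=2x\|\Lambda\|/\sigma^2$.
\end{proof}

\section{Gaps under repeated differentiation}\label{secdiff}

This section is deterministic. A \emph{configuration} is any $N$-tuple of distinct angles.

\subsection{From a gap of $W_k$ to the function $G$}
The equation $\partial_\tau G=G'/G$ below is a local form of the transport equation of \cite{St,HK,KT,Ka}. We derive it directly.

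\begin{lem}\label{flow}
Assume \eqref{regime}. Consider configurations, along a subsequence of $N$, such that $G_N\to G$ with $I(G)<\infty$ and such that $W_k$ has no zero in $(0,\lambda)$. Let $0<b_1<b_2<\lambda$. Then there are $a_1<a_2$ such that $G$ is real and zero-free on an open interval containing $[a_1,a_2]$, and
\begin{equation}\label{length}
b_2-b_1=a_2-a_1-t\left(\frac1{G(a_2)}-\frac1{G(a_1)}\right).
\end{equation}
\end{lem}
\begin{proof}
From the definition and (N3),
\begin{equation}\label{rec}
G_{N,j+1}-G_{N,j}=\frac1{\pi\ell}\frac{G_{N,j}'}{G_{N,j}},\qquad\big|G_{N,j+1}(z)-G_{N,j}(z)\big|\leq\frac1{\pi\ell\Im z}.
\end{equation}
By the Arzel\`a--Ascoli theorem we may assume that $G_{N,\lfloor\pi\ell\tau\rfloor}(z)$ converges to a continuous function $\mathcal G_\tau(z)$, locally uniformly in $(\tau,z)\in[0,\infty)\times\HH$. Here $\mathcal G_\tau\in\NN$ and $|\mathcal G_\tau(z)-G(z)|\leq\tau/\Im z$. Thus $\mathcal G_\tau(z)\to-\im$ as $\Im z\to\infty$, and so $\Im\mathcal G_\tau<0$ on $\HH$. Summing \eqref{rec} and passing to the limit, we get $\partial_\tau\mathcal G_\tau=\mathcal G_\tau'/\mathcal G_\tau$.

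Consequently $\mathcal G_\tau$ is constant along solutions of $\d\zeta/\d\tau=-1/\mathcal G_\tau(\zeta)$. The solution with $\zeta(t)=z\in\HH$ is therefore $\zeta(\tau)=z+(t-\tau)/\mathcal G_t(z)$, which stays in $\HH$ for $0\leq\tau\leq t$. We obtain
\begin{equation}\label{sub}
\mathcal G_t(z)=G(\Omega(z)),\qquad\Omega(z):=z+\frac t{\mathcal G_t(z)},\qquad z\in\HH.
\end{equation}

We now use $k\geq1$. The functions $G_{N,k}$ and $-1/G_{N,k-1}$ belong to $\NN$, and the poles of both are the zeros of $W_k$. They converge to $\mathcal G_t$ and $-1/\mathcal G_t$. By (N2), both limits are real on $(0,\lambda)$, so $\mathcal G_t$ is zero-free there. Hence $\Omega$ is real analytic on $(0,\lambda)$ with $\Omega'\geq1$. Inverting $\Omega$ locally in \eqref{sub} shows that $G$ is real and zero-free on $\Omega((0,\lambda))$. The points $a_j:=\Omega(b_j)$ satisfy \eqref{length}.
\end{proof}

\subsection{From the function $G$ to a gap of $W_k$}
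Convergence on $\HH$ cannot exclude a few stray zeros. For the converse direction we therefore use a two-sided version of the barrier argument of Marcus, Spielman and Srivastava \cite{MSS}.

\begin{lem}\label{barrier}
Let $W$ be one of the functions $W_j$, and suppose that $0<\eta_1\leq W/W'\leq\eta_2<\infty$ on $[a,b]$. Let $d_1,d_2>0$ satisfy
\begin{equation}\label{steps}
d_1\Big(1+\frac{d_1}{b-a}\Big)<\eta_1,\qquad d_2\Big(1-\frac{d_2}{b-a}\Big)\geq\eta_2.
\end{equation}
Then $\eta_1\leq W'/W''\leq\eta_2$ on $[a-d_1,b-d_2]$.
\end{lem}
\begin{proof}
Put $Y:=W/W'$, so that $W''/W'=(1-Y')/Y$. The function $-Y$ is meromorphic, belongs to $\NN$ and is bounded at $\im\infty$. Hence
\begin{equation*}
\frac{Y(x)-Y(x')}{x-x'}=\sum_c\frac{w_c}{(x-c)(x'-c)},\qquad Y'(x)=\sum_c\frac{w_c}{(x-c)^2},\qquad w_c>0,
\end{equation*}
where $c$ runs over the zeros of $W'$. None of these lies in $[a,b]$.

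Let $x\in[a-d_1,a)$ be such that $Y$ has no pole in $[x,a]$. The ratio $(x-c)/(a-c)$ is at most $1$ for $c<x$ and at most $1+d_1/(b-a)$ for $c>b$. By \eqref{steps}, $Y(a)-Y(x)<\eta_1Y'(x)$, and so
\begin{equation}\label{left}
\eta_1\big(1-Y'(x)\big)<Y(x).
\end{equation}
As $x$ moves to the left from $a$, the function $Y$ decreases and vanishes before it meets a pole. At a zero of $Y$ we have $Y'=1$, which contradicts \eqref{left}. Thus $Y$ is positive and finite on $[a-d_1,b]$, and \eqref{left} gives $W''/W'<1/\eta_1$ at $a-d_1$.

Now let $x=b-d_2$, which exceeds $a$ by \eqref{steps}. Here $(x-c)/(b-c)\geq1-d_2/(b-a)$ for every $c$, so $Y(b)-Y(x)\geq\eta_2Y'(x)$. Hence $Y(x)\leq\eta_2(1-Y'(x))$, that is, $W''/W'\geq1/\eta_2$ at $b-d_2$. The claim follows because $W''/W'$ decreases on $[a-d_1,b-d_2]$.
\end{proof}

\section{The extremal problem: proof of Proposition \ref{extremal}}\label{secext}

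\subsection{The parametrisation}
For fixed $s\geq0$, the sum $g_1+g_2=\frac12\sqrt{1-p}\,(2+4p+3s)p^{-3/2}$ decreases strictly from $\infty$ to $0$ on $0<p<1$. Each of its positive level sets is thus the graph of a continuous increasing function $p(s)$ with $p(0)>0$. Along this graph, $g_1-g_2=\frac32p^{-3/2}\sqrt{s(1+(1-p)s)}$ tends to $0$ as $s\downarrow0$ and to $\infty$ as $s\to\infty$. This proves part (1).

\subsection{The model function}
Given $(p,s)$, define $\beta,\gamma\in(0,\frac\pi2)$ and two points by
\begin{equation}\label{angles}
\cos^2\beta=p,\qquad\sin^2\gamma=q:=\frac{ps}{1+s},\qquad x_1:=-\sin(\beta+\gamma),\qquad x_2:=-\sin(\beta-\gamma).
\end{equation}
As $q<p$, we have $\beta+\gamma<\frac\pi2$ and $-1<x_1<x_2<1$. Let $\varphi(z):=(1-z^2)^{3/2}$, analytic off $(-\infty,-1]\cup[1,\infty)$ with $\varphi(0)=1$. Write $\varphi_j:=\varphi(x_j)$ and $\Delta:=x_2-x_1$. The second divided difference of $\varphi$ at $z,x_1,x_2$ equals $B(z)-A(z)$, where
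\begin{equation*}
A(z):=\frac1\Delta\left(\frac{\varphi_2}{z-x_2}-\frac{\varphi_1}{z-x_1}\right),\qquad B(z):=\frac{\varphi(z)}{(z-x_1)(z-x_2)}.
\end{equation*}
We set
\begin{equation*}
G_*:=A'-B',\qquad\Phi_*(z):=A(z)-B(z)+\im(z+x_1+x_2),\qquad\textnormal{so that}\quad\Phi_*'=G_*+\im.
\end{equation*}
The function $G_*$ is analytic on $\HH$, continuous up to $\R$, and continues across $(-1,1)$ with real values. For large $z\in\HH$ we have $\varphi(z)=\im z^3(1-z^{-2})^{3/2}$, whence
\begin{equation}\label{infty}
\Phi_*(z)-A(z)=\frac{\im\varkappa}z+\mathcal O(z^{-2}),\qquad G_*(z)+\im=\mathcal O(z^{-2}),\qquad\varkappa:=\frac32-x_1^2-x_1x_2-x_2^2.
\end{equation}
In particular $G_*+\im\in\mathcal A$. By Cauchy's theorem, \eqref{Cauchy} holds with $\rho_*:=-\Im G_*|_\R$, and $\rho_*$ has all the properties in part (3) except possibly positivity. The elementary computation in Appendix \ref{app} shows that
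\begin{equation}\label{eval}
G_*(x_j)=g_j(p,s),\qquad\frac{\varphi_2g_2-\varphi_1g_1}\Delta+\varkappa=\frac{3p-q}{4p^2}=\frac{\Delta^2}{\pi^2h^2}.
\end{equation}

\subsection{The variational inequality}
For $0<\eta<1$ apply Lemma \ref{pairing} to $\Phi(z)=\Phi_*(z)-A(z+\im\eta)$. The corresponding boundary function is
\begin{equation*}
U_\eta(y)=\pi\big(\psi(y)+\Re A(y+\im\eta)-A(y)\big),\qquad\psi(y):=\frac{\max\{1-y^2,0\}^{3/2}}{(y-x_1)(y-x_2)}.
\end{equation*}
It is $C^1$, since the poles of $\psi$ and $A$ cancel, and $U_\eta,U_\eta'=\mathcal O(y^{-2})$ at infinity, uniformly in $\eta$. Also,
\begin{equation*}
A'(z+\im\eta)=\frac{\pi^2}\Delta\big(\varphi_2K(z,x_2+\im\eta)-\varphi_1K(z,x_1+\im\eta)\big).
\end{equation*}
For $f$ and $m$ as in Lemma \ref{pairing} we therefore have
\begin{equation}\label{key}
\Re\langle f,G_*+\im\rangle=\frac{\pi^2}\Delta\Re\big(\varphi_2f(x_2+\im\eta)-\varphi_1f(x_1+\im\eta)\big)+\int U_\eta\,\d m.
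\end{equation}

First take $f=G_*+\im$, so that $\d m=(\rho_*-1)\d y$. Since $\rho_*$ vanishes on $[-1,1]$, we have $\int U_\eta\rho_*\,\d y\to0$ as $\eta\downarrow0$. Closing the contour in $\HH$ and using \eqref{infty} gives $\int_{-R}^R\Phi\,\d y\to\pi\varkappa$ as $R\to\infty$, so $\int U_\eta\,\d y=-\pi^2\varkappa$. Thus \eqref{key} and \eqref{eval} yield
\begin{equation}\label{Istar}
I(G_*)=\pi^2\left(\frac{\varphi_2g_2-\varphi_1g_1}\Delta+\varkappa\right)=\frac{\Delta^2}{h^2}.
\end{equation}

Next let $G$ be as in part (2), with $I(G)<\infty$. The quotient $(a_2-a_1)/\sqrt{I(G)}$ is invariant under increasing affine changes of variable, so we may assume $a_j=x_j$. Take $f=G-G_*$ in \eqref{key}. Then $f(x_1)=f(x_2)=0$, and $\mu_G$ vanishes on a neighbourhood of $[x_1,x_2]$. By dominated convergence,
\begin{equation*}
\Re\langle G-G_*,G_*+\im\rangle=\pi\int\psi\,\d\mu_G\geq0,
\end{equation*}
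because $\psi\geq0$ off $[x_1,x_2]$. Hence $I(G)\geq I(G_*)$, and \eqref{Istar} proves part (2). Positivity of $\rho_*$ was not needed here.

\subsection{Positivity of the density}
For $|y|>1$,
\begin{equation*}
\rho_*(y)=\frac{\d}{\d y}\,\frac{y^3(1-y^{-2})^{3/2}}{(y-x_1)(y-x_2)}.
\end{equation*}
Taking logarithmic derivatives, $\rho_*\geq0$ is equivalent to
\begin{equation}\label{pos}
\frac{3y}{y^2-1}\geq\frac1{y-u_1}+\frac1{y-u_2}\qquad\textnormal{for }y>1\textnormal{ and }(u_1,u_2)\in\{(x_1,x_2),(-x_2,-x_1)\}.
\end{equation}
Let $p\geq\frac14$. In both cases $u_1\leq\sin\beta\leq\frac{\sqrt3}2$ and $u_2<1$. It is thus enough to check \eqref{pos} for $(u_1,u_2)=(\frac{\sqrt3}2,1)$, where it reduces to $(y-\frac{1+\sqrt3}2)^2\geq0$. So $G_*\in\NN$, and \eqref{Istar} proves part (3).\qed

\section{Proofs of Propositions \ref{upper} and \ref{lower}}\label{secprob}

\subsection{The upper bound}
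We use a compactness argument of the kind familiar from Strassen's law of the iterated logarithm.

\begin{proof}[Proof of Proposition \ref{upper}]
Enumerate as $\Lambda_1,\Lambda_2,\ldots$ the functionals of Lemma \ref{tail} with all $c_r,z_r\in\mathbb Q+\im\mathbb Q$. We claim that there is $n$ with the following property: if $N\geq n$ and $W_k$ has no zero in $(0,\lambda)$, then
\begin{equation}\label{large}
\Lambda_j(G_N)>\Big(1+\frac1n\Big)\|\Lambda_j\|\qquad\textnormal{for some }j\leq n.
\end{equation}
Given the claim, Lemma \ref{tail} and a union bound prove the Proposition with $\delta=1/n$.

If the claim fails, then for every $n$ there is a configuration of some size $N\geq n$ which has the gap and violates \eqref{large}. Along these configurations $G_N(\im)$ is bounded, so by (N1) a subsequence converges to some $G\in\NN$. It satisfies $\Lambda_j(G)\leq\|\Lambda_j\|$ for all $j$, and by continuity $\Lambda(G)\leq\|\Lambda\|$ for all $\Lambda$. By the Riesz representation theorem, $G+\im\in\mathcal A$ and $I(G)\leq1$.

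Fix $0<b_1<b_2<\lambda$ and take $a_1<a_2$ from Lemma \ref{flow}. The reflection $G(z)\mapsto-\overline{G(-\bar z)}$, $(a_1,a_2)\mapsto(-a_2,-a_1)$ preserves $\NN$, $I$ and the right-hand side of \eqref{length}. So we may assume $G(a_1)>G(a_2)>0$. By parts (1) and (2) of Proposition \ref{extremal}, there is $(p,s)$ with $Q(p,s)>0$ and
\begin{equation*}
b_2-b_1\leq h-t\Big(\frac1{g_2}-\frac1{g_1}\Big)\leq\Psi(\alpha).
\end{equation*}
Letting $b_1\downarrow0$ and $b_2\uparrow\lambda$ contradicts $\lambda>\Psi(\alpha)$.
\end{proof}

The rest of this section proves Proposition \ref{lower}. We create the gap by a change of variables in the Weyl integral, a device that goes back to Johansson \cite{Jo}.

\subsection{The target density}
The expression maximised in \eqref{defF} equals
\begin{equation}\label{ratio}
8\sqrt{\frac{p^3s}{3+2s}}\left(1-\frac\alpha{r(p,s)}\right),\qquad r(p,s):=\frac{Q(p,s)}{6\sqrt{(3+2s)(1+(1-p)s)}}.
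\end{equation}
On $0<p\leq\frac14$ both $Q$ and $r$ are positive and increase with $p$. A positive value of \eqref{ratio} at some $p<\frac14$ is therefore exceeded at $p=\frac14$. Since $0<\lambda<\Psi(\alpha)$, we can fix $p\geq\frac14$, $s>0$, $\kappa\in(0,1)$ and $\delta>0$ such that $g_2>3\delta$ and
\begin{equation}\label{choice}
\kappa h-t\left(\frac1{g_2-3\delta}-\frac1{g_1+3\delta}\right)>\lambda.
\end{equation}
Dilate the function in Proposition \ref{extremal}(3) so that its energy becomes $\kappa^2$. Its density then vanishes on an open interval $J$, and it takes the values $g_1,g_2$ at points $a_1,a_2\in J$ with $a_2-a_1=\kappa h$.

We approximate this density, in the norm $\|\cdot\|_*$, by a step function $\rho$ with finitely many steps. We require that $\rho=0$ on $J$, that $\rho>0$ elsewhere, that $\rho=1$ outside some interval $(-R+1,R-1)$, and that $\nu:=\rho-1$ has integral zero. Put $G_\rho(z):=-\im+\frac1\pi\int\frac{\nu(y)}{z-y}\d y$. By \eqref{logenergy}, a close enough approximation satisfies
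\begin{equation*}
I_\rho:=I(G_\rho)<1,\qquad|G_\rho(a_j)-g_j|<\delta,\quad j=1,2.
\end{equation*}
Let $T$ be the increasing map that pushes $\d y$ forward to $\rho(y)\d y$ and is the identity outside $(-R+1,R-1)$. It is piecewise linear with positive slopes, and it jumps over $J$.

\subsection{The cost of the transport}
Describe a configuration by $\mathbf y=(y_1,\ldots,y_N)$, where $y_j=\theta_j/(2\varepsilon)$ and now $\theta_j\in[-\pi,\pi)$. Its density is $\mathsf p(\mathbf y)\propto\prod_{i\neq j}|\sin\varepsilon(y_i-y_j)|$. Let $T$ act on each coordinate, and put
\begin{equation*}
D(\mathbf y):=\frac{\mathsf p(T\mathbf y)}{\mathsf p(\mathbf y)}\prod_{j=1}^NT'(y_j).
\end{equation*}
Write $G_N^T$ for the function $G_N$ of the configuration $T\mathbf y$. Fix $\delta'>0$ with $I_\rho+2\delta'<1$, and let $E$ be the event that
\begin{equation*}
D(\mathbf y)\geq\e^{-(I_\rho+\delta')\ell^2},\qquad\#\{j:|y_j|\leq R\}\leq3R\ell,\qquad|G_N^T(a_j)-g_j|\leq2\delta\quad(j=1,2).
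\end{equation*}

\begin{lem}\label{cost}
$\PP[E]\to1$ as $N\to\infty$.
\end{lem}
\begin{proof}
By Lemma \ref{tail}, $G_N(z)\to-\im$ in probability for each $z\in\HH$. Passing to almost surely convergent subsequences and using (N1), it suffices to show that $E$ eventually holds along any sequence of configurations with $G_N\to-\im$. For such a sequence, $\mu_N:=\ell^{-1}\sum_{|y_j|\leq R}\delta_{y_j}$ converges weakly to Lebesgue measure on $[-R,R]$, which gives the second condition. It also follows that $G_N^T\to G_\rho$ on $\HH$. As $G_N^T$ has no pole in $J$, (N2) gives the third condition.

For the first condition, put $\mathsf k(x,y):=\ln\frac{Tx-Ty}{x-y}$ and $\mathsf k(y,y):=\ln T'(y)$. The Jacobian and the pairs inside $[-R,R]$ contribute $\iint\mathsf k\,\d\mu_N\d\mu_N+\mathcal O(\varepsilon^2)$ to $\ell^{-2}\ln D$. The kernel $\mathsf k$ is bounded below and continuous off a closed null set. The lower limit of this contribution is hence at least
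\begin{equation}\label{near}
\iint_{[-R,R]^2}\ln|x-y|\,\big(\rho(x)\rho(y)-1\big)\,\d x\,\d y=-I_\rho+2\int P\nu\,\d y,\qquad P(u):=\int_{-R}^R\ln|u-y|\,\d y,
\end{equation}
where we used \eqref{logenergy}. The pairs with one point inside $[-R,R]$ and one outside contribute
\begin{equation*}
2\pi\int\bigg(\int_y^{Ty}H_N(u)\,\d u\bigg)\d\mu_N(y),\qquad H_N(u):=\frac1N\sum_{|y_j|>R}\cot\varepsilon(u-y_j).
\end{equation*}
The functions $H_N\in\NN$ are real on $(-R,R)$ and converge on $\HH$ to $-\im-\frac1\pi\int_{-R}^R\frac{\d y}{u-y}$. By (N2), $H_N\to-P'/\pi$ on compact subsets of $(-R,R)$. This contribution thus tends to $-2\int P\nu\,\d y$. Together with \eqref{near} we get $\liminf\ell^{-2}\ln D\geq-I_\rho$.
\end{proof}

\begin{lem}\label{persist}
For large $N$ there is a deterministic interval of length $\lambda$ on which $W_k$ has no zero, for every configuration in $T(E)$.
\end{lem}
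\begin{proof}
For a configuration in $T(E)$, the function $W_0'/W_0$ has no pole in $J$ and decreases there. So the hypothesis of Lemma \ref{barrier} holds for $W_0$ on $[a_1,a_2]$ with the first two of the numbers
\begin{equation*}
\eta_1=\frac1{\pi\ell(g_1+2\delta)},\qquad\eta_2=\frac1{\pi\ell(g_2-2\delta)},\qquad d_1=\frac1{\pi\ell(g_1+3\delta)},\qquad d_2=\frac1{\pi\ell(g_2-3\delta)}.
\end{equation*}
For large $N$, \eqref{steps} holds whenever $b-a\geq\lambda$. By \eqref{choice}, all intervals $[a_1-jd_1,a_2-jd_2]$ with $j\leq k$ are longer than $\lambda$. After $k$ applications of Lemma \ref{barrier}, $W_k/W_{k+1}\geq\eta_1>0$ on the last of them.
\end{proof}

By rotation invariance and the last two lemmas,
\begin{equation*}
P_N(\lambda)\geq\PP[T(E)]=\EE\big[D\,\mathbf 1_E\big]\geq\tfrac12\e^{-(I_\rho+\delta')\ell^2}\geq\e^{-\ell^2}
\end{equation*}
for large $N$. This is the first assertion of Proposition \ref{lower}.

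\subsection{The second moment}
Now let $\ell=\sqrt{\ln N}$ and $n:=\lfloor N^{1-\delta'}\rfloor$. For $1\leq i\leq n$, let $T_i,D_i,E_i$ be obtained from $T,D,E$ by a rotation through the angle $2\pi i/n$, and let $\Gamma_i$ be the corresponding rotation of the arc $\{|y|\leq R\}$. For large $N$ these arcs are at angular distance at least $\pi/n$ from each other. The injective map $T_i$ sends $\Gamma_i$ into itself and fixes all other points, so the $T_i$ commute. Define
\begin{equation*}
Z_i(T_i\mathbf y):=\frac{\mathbf 1_{E_i}(\mathbf y)}{D_i(\mathbf y)},\qquad Z_i:=0\ \textnormal{ off the image of }T_i.
\end{equation*}
A change of variables gives $\EE Z_i=\PP[E]\to1$. Also $Z_i\leq N^{I_\rho+\delta'}$, so $\EE Z_i^2\leq N^{I_\rho+\delta'}=o(n)$.

For $i\neq j$, the product $Z_iZ_j$ vanishes off the image of $T_iT_j$. The change of variables by $T_iT_j$ produces the factor $D_i(T_j\mathbf y)D_j(\mathbf y)$, and so
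\begin{equation*}
\EE[Z_iZ_j]=\EE\left[\mathbf 1_{E_i}(T_j\mathbf y)\,\mathbf 1_{E_j}(T_i\mathbf y)\,\frac{D_j(\mathbf y)}{D_j(T_i\mathbf y)}\right],\qquad\frac{D_j(\mathbf y)}{D_j(T_i\mathbf y)}=\frac{\mathsf p(T_i\mathbf y)\,\mathsf p(T_j\mathbf y)}{\mathsf p(\mathbf y)\,\mathsf p(T_iT_j\mathbf y)}.
\end{equation*}
The logarithm of the last quotient is a sum, over pairs of eigenangles $\theta\in\Gamma_i$, $\theta'\in\Gamma_j$, of mixed second differences of $2\ln|\sin\frac12(\theta-\theta')|$. The increments are $\mathcal O(\ell/N)$ and the second derivative is $\mathcal O(n^2)$. Where the indicators are non-zero, there are at most $(3R\ell)^2$ such pairs. The logarithm is thus $\mathcal O(\ell^4n^2/N^2)=o(1)$, and $\EE[Z_iZ_j]\leq1+o(1)$ uniformly in $i\neq j$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\PP\bigg[\sum_{i=1}^nZ_i>0\bigg]\geq\frac{\big(\sum_i\EE Z_i\big)^2}{\sum_{i,j}\EE[Z_iZ_j]}\geq1-o(1).
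\end{equation*}
If $Z_i>0$, the configuration lies in $T_i(E_i)$, and Lemma \ref{persist} provides a zero-free interval of length $\lambda$ for $W_k$. This completes the proof of Proposition \ref{lower}.\qed

\section{Proofs of Theorems \ref{main} and \ref{gap} and Corollary \ref{cor}}\label{secthm}

We begin with the two constants in \eqref{values}.

\begin{lem}\label{F0}
$F(0)^2=5+3\sqrt3$.
\end{lem}
\begin{proof}
We maximise $p^3s/(3+2s)$, which increases in both variables, over $Q>0$. Let $p_0:=\frac14(1+\sqrt3)$ be the positive root of $1+4p-8p^2$. For $p\leq p_0$ every $s$ is allowed, and the supremum over this range is $p_0^3/2$. For $p>p_0$ the constraint reads $s<\frac{4(1-p)(1+2p)^2}{3(8p^2-4p-1)}$, and it implies
\begin{equation*}
\frac{p^3s}{3+2s}<v(p):=\frac{4p^3(1-p)(1+2p)^2}{w(p)},\qquad w(p):=9(8p^2-4p-1)+8(1-p)(1+2p)^2.
\end{equation*}
We have $v(p_0)=p_0^3/2$, and
\begin{equation*}
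v'(p)=\frac{12p^2(1+2p)(8p^2-4p-1)(1+6p-24p^2+8p^3)}{w(p)^2}<0\qquad\textnormal{on }(p_0,1),
\end{equation*}
since the last factor of the numerator is at most $(1+8p)(1-2p)<0$. So $F(0)^2=32p_0^3=5+3\sqrt3$.
\end{proof}

\begin{lem}\label{critical}
$F(\alpha)>0$ for $\alpha<4/\sqrt{27}$, and $F(\alpha)=0$ for $\alpha\geq4/\sqrt{27}$.
\end{lem}
\begin{proof}
Letting $s\downarrow0$ in \eqref{defF} shows that $F\geq0$. By \eqref{ratio} it remains to prove that $\sup r=4/\sqrt{27}$. This value is the limit of $r(\frac12,s)$ as $s\downarrow0$. For the upper bound we use
\begin{equation*}
4(1-p)(1+2p)^2\leq8,\qquad3(1+4p-8p^2)\leq8\sqrt{2(1-p)/3}.
\end{equation*}
In the first inequality the maximum is at $p=\frac12$. In the second, the left-hand side is at most $\frac92<8/\sqrt3$ for $p\leq\frac12$, and at most $6(1-p)$ for $p\geq\frac12$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation*}
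Q(p,s)\leq\frac8{\sqrt3}\Big(\sqrt3+s\sqrt{2(1-p)}\Big)\leq\frac8{\sqrt3}\sqrt{(3+2s)(1+(1-p)s)},
\end{equation*}
that is, $r\leq4/\sqrt{27}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\ell=\sqrt{\ln N}$. The largest gap of $W_k$ has length $NM_N(k)/(2\pi\ell)$. Let $\lambda'>\lambda>\Psi(\alpha)$. For large $N$, a gap longer than $\lambda'$ contains, modulo the period, one of the $N$ intervals $(j/\ell,j/\ell+\lambda)$ with $1\leq j\leq N$. By rotation invariance and Proposition \ref{upper}, this has probability at most $N\cdot N^{-1-\delta}\to0$. The matching lower bound is Proposition \ref{lower} if $\Psi(\alpha)>0$, and is trivial otherwise. Since $F=2\pi\Psi$, the convergence follows.

As a finite supremum of non-increasing affine functions, $F$ is convex, non-increasing and lower semicontinuous. It is therefore continuous on $[0,\infty)$. Lemmas \ref{F0} and \ref{critical} give \eqref{values}, and convexity then forces strict decrease on $[0,\alpha_c]$.
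\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement is Theorem \ref{main} with $\alpha=0$. The second follows from the case $k=\lceil\alpha_c\sqrt{\ln N}\,\rceil$ and \eqref{mono}, and it is sharp because $F>0$ on $[0,\alpha_c)$. For completeness we recall the proof of \eqref{mono}. Let $(u_n)_{n\in\mathbb Z}$ be the zeros of $V^{(k)}$, and let $c,c'$ be zeros of $V^{(k+1)}$ with $u_0<c<u_1<c'<u_2$. The logarithmic derivative of $V^{(k)}$ vanishes at $c$ and at $c'$, so
\begin{equation*}
0=\sum_n\left(\frac1{c-u_n}-\frac1{c'-u_{n+1}}\right)=\sum_n\frac{(c'-c)-(u_{n+1}-u_n)}{(c-u_n)(c'-u_{n+1})}.
\end{equation*}
All denominators are positive, so $c'-c\leq\max_n(u_{n+1}-u_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
For fixed $\lambda>0$ take $\ell=L/\lambda$. Then \eqref{regime} holds with $\alpha=0$, and the probability in question is $P_N(\lambda)$. By Propositions \ref{upper} and \ref{lower}, it is eventually at most $\e^{-L^2/\lambda^2}$ if $\lambda>\Psi(0)$, and at least $\e^{-L^2/\lambda^2}$ if $\lambda<\Psi(0)$. Finally, $\Psi(0)^{-2}=4\pi^2/(5+3\sqrt3)=(6\sqrt3-10)\pi^2$.
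\end{proof}

\appendix
\section{Evaluation of the model function}\label{app}

We verify \eqref{eval}. In the notation \eqref{angles}, put $c_{1,2}:=\cos(\beta\pm\gamma)$. Then
\begin{equation*}
\Delta=2\cos\beta\sin\gamma,\qquad c_1+c_2=2\cos\beta\cos\gamma,\qquad c_2-c_1=2\sin\beta\sin\gamma,\qquad c_1c_2=p-q.
\end{equation*}
The values of $\varphi$ and its derivatives at $x_j$ are $\varphi_j=c_j^3$, $\varphi'_{1,2}=\frac32\sin(2\beta\pm2\gamma)$ and $\varphi_j''=3/c_j-6c_j$. In particular,
\begin{equation}\label{A1}
\frac{\varphi_2-\varphi_1}\Delta=(3p+q-4pq)\tan\beta,\qquad\frac{\varphi_1+\varphi_2}\Delta=(p+3q-4pq)\cot\gamma.
\end{equation}
The number $-G_*(x_j)$ is the third divided difference of $\varphi$ at $x_j,x_j,x_1,x_2$. By Taylor's formula,
\begin{align*}
G_*(x_1)-G_*(x_2)&=\frac{\varphi_1''+\varphi_2''}{2\Delta}-\frac{\varphi_2'-\varphi_1'}{\Delta^2}=\frac32\cot\gamma\left(\frac1{p-q}-\frac1p\right),\\
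G_*(x_1)+G_*(x_2)&=\frac{\varphi_1'+\varphi_2'}{\Delta^2}-\frac{2(\varphi_2-\varphi_1)}{\Delta^3}-\frac{\varphi_2''-\varphi_1''}{2\Delta}=\frac12\tan\beta\left(\frac3{p-q}+4-\frac1p\right).
\end{align*}
With $q=ps/(1+s)$, these are the difference and the sum of $g_1$ and $g_2$ in \eqref{hg}. Combining them with \eqref{A1},
\begin{equation*}
\frac{4(\varphi_2g_2-\varphi_1g_1)}\Delta=\frac{3(2-3p-3q+4pq)}p+\frac{(1-p)(4p-1)(3p+q-4pq)}{p^2}.
\end{equation*}
Moreover $x_1^2+x_1x_2+x_2^2=3-3p-3q+4pq$, so $4\varkappa=-6+12p+12q-16pq$. The last two expressions add up to $(3p-q)/p^2$. Finally, $\Delta^2=4pq$ and $\pi^2h^2=16p^3q/(3p-q)$, which completes the proof of \eqref{eval}.

\end{document}
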